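# General Relativity from Causality at All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massless spin 2 particles admit infinitely many higher derivative interactions. Causality is known to exclude the self interactions with three or four legs and a list of couplings to matter. We give an argument that covers any number of legs and derivatives, and any number of massless spin 2, vector and scalar species, in every dimension $D\ge4$. We take causality to mean that the leading correction to the phase of a high frequency probe grows at most linearly with frequency, and that it is a delay. We prove that no higher derivative vertex with a spin 2 leg meets both requirements. We also prove that, for $n\ge4$, the only $n$-graviton vertex meeting the first requirement is the Lovelock vertex. Hence a causal theory of spin 2 particles alone has the tree amplitudes of general relativity, or of decoupled or free copies of it, at every multiplicity.

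## 1 Introduction

With at most two derivatives, the only consistent interaction of massless spin 2 particles is general relativity, and different species cannot couple to each other [1]. With more derivatives this uniqueness is lost. Any Lorentz scalar built from the linearized Riemann tensor is gauge invariant, and gives a theory with no equivalence principle and any number of species [2].

Hertzberg and Sandora [3] proposed that causality removes these alternatives. They examined the leading couplings to matter in four dimensions and found superluminal signals. Their general argument reverses the sign of the background, which has no effect on terms that are even in it. They noted that operators such as $(RF^2)^2$ and $(R_IR_J)^2$, with positive coefficients, could escape.

The strongest general results concern few legs. Camanho, Edelstein, Maldacena and Zhiboedov [4] excluded corrections to the three-graviton vertex; see also [5]. Chowdhury et al. [6] conjectured that Einstein's is the only consistent classical S-matrix with only graviton poles, for any number of legs. Assuming that amplitudes grow at most like $s^2$ at fixed $t$, they established this for four gravitons in $D\le6$. For $D\ge7$ one Lovelock vertex survived. Dispersive sum rules bound that vertex, and other couplings visible in $2\to2$ scattering, in terms of $G_N$ and the mass of new states [7]. Vertices with five or more legs do not enter these tree level processes. The bounds we know at higher multiplicity treat particular families of operators [8, 9].

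Here we treat all vertices together. Section 3 states two causality conditions, a growth condition (C1) and a delay condition (C2). Our findings are:

1. **A leading vertex that obeys (C1) and (C2) has no spin 2 leg.** This holds for any number of legs, derivatives and bosonic species, with or without parity.
2. **For $n\ge4$, the only $n$-graviton vertex that obeys (C1) is the Lovelock vertex.** In particular there is none when $D<2n-1$.
3. **For a finite set of non-redundant curvature operators, the Shapiro delay cannot repair the violation.**

Finding 1 closes the loophole of [3] for bosonic matter. Under these conditions it also proves the conjecture of [6] for all $n$ and all $D\ge4$. Finding 2 is an algebraic classification, which extends that of [6] from $n=4$ to every $n$. Table 1 lists examples.

Several ingredients are borrowed. The link between large complex momenta and propagation through a background is from [10]. The tension between very soft forward amplitudes and positivity appears in [11, 12]. The angular momentum of a pair of legs, and the linear action on spinors used in Section 4.5, appear in [13, 14].

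Section 2 describes the interactions and Section 3 the propagation of a probe. Sections 4 and 5 prove findings 1 and 2. Section 6 proves finding 3 and compares with spin 1. We conclude in Section 7.

| Interaction | Legs | Regge spin | Condition violated |
|---|---|---|---|
| $R^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}$ | 3 | 2 | (C2) |
| $(R^{\mu\nu\rho\sigma}R_{\mu\nu\rho\sigma})^2$ | 4 | 4 | (C1) |
| $(R^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma})^2$ | 6 | 4 | (C1) |
| Lovelock, $D\ge2n-1$ | $n\ge3$ | 2 | (C2) |
| Any other spin 2 self interaction | $n\ge4$ | $\ge3$ | (C1) |
| Any higher derivative vertex with a spin 2 leg | $n\ge3$ | $\ge2$ | (C1) or (C2) |
| $\phi F^2$ | 3 | 1 | none |

*Table 1: Examples. The Regge spin is the highest spin exchanged between a pair of legs and the rest.*

## 2 Space of Interactions

### 2.1 The Leading Vertex

We call any massless spin 2 particle a graviton. We allow finitely many species of massless gravitons, vectors and scalars, with positive kinetic terms, on flat space. Write
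$$\mathcal L=\mathcal L_0+\Delta\mathcal L .\tag{2.1}$$
Here $\mathcal L_0$ has at most two derivatives. For gravitons alone it is a sum of independent Einstein–Hilbert or free Fierz–Pauli actions [1]. The theories of [3] are the case in which all are free. The term $\Delta\mathcal L$ is any sum of local higher derivative interactions, with finitely many derivatives at each order in the fields.

Let $n$ be the smallest number of legs at which the tree amplitudes of $\mathcal L$ and $\mathcal L_0$ differ. The difference has no exchange poles, since their residues are built from amplitudes with fewer legs. It is therefore a contact term, which we call the *leading vertex*. It is unaffected by field redefinitions, and it has one component $V$ for each assignment of species to the legs.

Leg $i$ has spin $s_i\in\{0,1,2\}$, a complex momentum $p_i$ and a polarization $\epsilon_i^{\otimes s_i}$, with
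$$p_i^2=\epsilon_i\cdot p_i=\epsilon_i^2=0,\qquad \sum_i p_i=0 .\tag{2.2}$$
The function $V$ is a Lorentz invariant polynomial of degree $s_i$ in $\epsilon_i$. It is invariant under $\epsilon_i\to\epsilon_i+c\,p_i$. We do not assume that it is written in terms of curvatures.

### 2.2 Regge Spin

Let $n\ge4$, and pick legs $i,j$ with $P=p_i+p_j$ and $P^2\ne0$. Choose null vectors $q,\bar q$ orthogonal to $P$, with $q\cdot\bar q=1$. Let $\Lambda_z$ be the boost $q\to zq$, $\bar q\to\bar q/z$, and apply it to legs $i$ and $j$ only. Momentum is still conserved, and $V$ becomes a Laurent polynomial in $z$.

The *Regge spin* $J_{ij}$ is the largest power of $z$ that occurs for any such kinematics. At $n=4$ it is the usual exponent of $s$ at fixed $t$.

A bound on $J_{ij}$ restricts the dependence on polarizations. Use the gauge in which $\epsilon_i$ and $\epsilon_j$ are orthogonal to both $p_i$ and $p_j$, and write $(ij)$ for $\epsilon_i\cdot\epsilon_j$ in this gauge. If leg $i$ is a graviton, then:

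- **(a)** If $J_{ij}\le1$, then $V=0$ whenever $(ij)=0$. If leg $j$ is a scalar, $V$ vanishes identically.
- **(b)** If $J_{ij}\le2$ and $(ij)=0$, then $V$ is unchanged by $\epsilon_j\to\epsilon_j+t\epsilon_i$.
- **(c)** If $s_j\ge1$, then $V$ vanishes at $\epsilon_j\propto\epsilon_i$ to order at least $s_i+s_j-J_{ij}$.

To see this, take $q$ and $\bar q$ orthogonal to $p_i$ and $p_j$, so that $\Lambda_z$ moves only the polarizations. Set $\epsilon_i=q$. If $(ij)=0$, then $\epsilon_j=e+\beta q$ with $e\perp q,\bar q$, and
$$V(q,\,e+\beta q)\;\longrightarrow\; z^2\,V(q,\,e+z\beta q).\tag{2.3}$$
Every power of $z$ on the right is at least 2. For a scalar the second argument is absent. This gives (a) and (b).

For (c), write each of the two polarizations as $q+x-\tfrac12x^2\bar q$ with $x\perp q,\bar q$. The boost multiplies it by $z$ and replaces $x$ by $x/z$. Terms of order $m$ in $x_i,x_j$ thus scale as $z^{s_i+s_j-m}$, and must vanish for $m<s_i+s_j-J_{ij}$.

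## 3 Propagation on Weak Backgrounds

### 3.1 The Phase Shift

Let legs 1 and 2 be a probe of frequency $\omega$ moving along a real null direction $q$. The other legs, denoted $b$, belong to the background, and $P=-\sum_{a\ge3}p_a$ obeys $q\cdot P=0$. Fix a real null $\bar q$ with $q\cdot\bar q=1$, not necessarily orthogonal to $P$. The probe is put on shell by
$$p_{1,2}=\tfrac12P\pm(\omega q+k),\qquad \epsilon_{i}=e_{i}-\frac{e_i\cdot p_i}{\bar q\cdot p_i}\,\bar q\quad(i=1,2).\tag{3.1}$$
Here $e_1,e_2$ are null and orthogonal to $q,\bar q$. The vector $k$ is orthogonal to $q,\bar q,P$, obeys $k^2=-P^2/4$, and is chosen to vanish as $P\to0$. At large $\omega$,
$$V=\omega^{J_{12}}H(q;e_1,e_2;b)+O(\omega^{J_{12}-1}).\tag{3.2}$$
The Appendix shows that $H$ does not vanish identically on real backgrounds. It also shows that (3.2) extends continuously to the forward limit $P=0$.

Now take a real background made of finitely many plane waves,
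$$\Phi=\eta\sum_a\left(c_a\,\epsilon_a^{\otimes s_a}e^{ip_a\cdot x}+\text{c.c.}\right),\qquad \eta\ll1 .\tag{3.3}$$
The leading vertex enters the linearized equation of the probe at order $\eta^{n-2}$, as a sum over selections of $n-2$ waves or their conjugates. Terms with $q\cdot P\ne0$ oscillate along the ray and have no cumulative effect. The others are on shell. After an affine distance $L$, the vertex multiplies the probe by $e^{i\delta}$, where
$$\delta=\tfrac12L\,\eta^{n-2}\,\omega^{J-1}\,\mathcal H(x),\qquad \mathcal H(x)=\sum_{q\cdot P=0}c\cdots c\;H(q;b)\,e^{-iP\cdot x}.\tag{3.4}$$
Here $J$ is the largest Regge spin of any component, and $H$ is the coefficient of $\omega^J$. Symmetry factors are understood. The matrix $\mathcal H$ is Hermitian and acts on the species and polarization of the probe. Our sign is such that positive $\delta$ is a delay.

For $n=3$ we define $J$ by the growth in $\omega$. As usual in that case [4], we also admit complex $p_a$. The real background is then used in a bounded region, such as the vacuum exterior of a shock wave.

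### 3.2 Conditions for Causality

A causal, unitary transmission factor is bounded in the upper half $\omega$ plane [4]. If $J\ge3$, then $e^{i\delta}$ grows exponentially along some ray in that half plane, whatever the sign of $\mathcal H$. If $J=2$, it grows unless $\mathcal H\ge0$. We therefore require of the leading vertex:

- **(C1)** $J\le2$.
- **(C2)** The matrix $\mathcal H(x)$ formed from the coefficients of $\omega^2$ is positive semidefinite, for every $q$, $x$ and background.

We adopt these conditions as the definition of causality, and do not derive them from a more primitive principle. At $n=4$, (C1) is the classical Regge growth conjecture of [6], which is supported by the chaos bound [15].

If the vertex gives second order field equations, (C1) is automatic. The matrix $\mathcal H$ is then the average along the ray of the correction to the characteristic equation. So (C2) follows from the absence of superluminal signals, as demanded in [3].

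When $G_N\ne0$, the phase (3.4) is measured relative to the light cone of the metric, in the spirit of [16]. Section 6.1 considers the total delay. The conditions refer to a classical theory with fixed field content, used at all frequencies. In an effective theory their failure signals new states, as it does for the $R^4$ term of string theory.

## 4 Spin 2 in the Interaction

We now prove the following.

**Theorem 1.** *If the leading vertex obeys (C1) and (C2), then every component with a graviton leg vanishes.*

For $n\ge4$ the argument has three stages. Gauge invariance makes the average delay of a graviton vanish. Positivity then forbids spin 2 exchange in every channel containing a graviton. Finally, a nonzero vertex cannot do without such exchange.

### 4.1 Three Legs

This case is essentially known [3, 4, 5], and we include it for completeness. Let leg 3 be a graviton, and suppose that $\epsilon_3\cdot p_1\ne0$. After a complex Lorentz transformation and a rescaling of $\epsilon_3$, we may take $p_1=q$ and $\epsilon_3=\bar q$. The background
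$$h_{\mu\nu}=\eta\,\bar q_\mu\bar q_\nu\left(c\,e^{ip_3\cdot x}+\text{c.c.}\right)\tag{4.1}$$
is then constant along $q$.

Boosting all three legs shows that $V=\omega^2H$ at $p_1=\omega q$, where $H$ is the original amplitude. The matrix $\mathcal H$ is odd in $c$, so (C2) forces $H=0$.

For $D\ge5$ the supposition $\epsilon_3\cdot p_1\neq0$ holds generically. For $D=4$, the helicities of a cubic vertex with $d\ge3$ derivatives sum to $\pm d$, say to $+d$. Every graviton then has positive helicity, and $\epsilon_3\cdot p_1\propto[31]$ is nonzero where the amplitude is supported.

From now on $n\ge4$.

### 4.2 Forward Scattering

Let legs 1 and 2 be gravitons, and let the remaining momenta sum to zero. Suppose that $p_3=-p_4=K$, with $q\cdot K\ne0$. We claim that
$$V(\omega q,e_1;\,-\omega q,e_2;\,b)=O(\omega^4)\qquad\text{as }\omega\to0 .\tag{4.2}$$
This would be evident for a product of curvatures. The following argument also covers vertices that are gauge invariant only up to a total derivative.

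For $i=1,2$, let $p_i$ and $\epsilon_i$ range over the null plane $\Pi_i$ spanned by $q$ and $e_i$. Let leg 4 absorb the recoil, $p_4=-K-p_1-p_2$, and adjust its polarization holomorphically. It is on shell on the hypersurface
$$\Sigma:\quad K\cdot(p_1+p_2)+p_1\cdot p_2=0\tag{4.3}$$
in $\Pi_1\times\Pi_2$. Since $q\cdot K\ne0$, near the origin $\Sigma$ is a smooth threefold. The loci $p_1=0$ and $p_2=0$ are curves in it.

The space $\Lambda^2\Pi_i$ is one dimensional, so we may regard $p_i\wedge\epsilon_i$ as a number. Away from the two curves, gauge invariance and homogeneity give
$$V=(p_1\wedge\epsilon_1)^2\,(p_2\wedge\epsilon_2)^2\,F(p_1,p_2),\tag{4.4}$$
with $F$ holomorphic. The curves have codimension two, so $F$ extends across them by Hartogs' theorem. Setting $p_1=-p_2=\omega q$ proves (4.2).

The left side of (4.2) is a polynomial in $\omega$. In particular, its $\omega^2$ coefficient is zero.

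### 4.3 Positivity

Assume (C1) and (C2). Choose a background of $n-2$ waves of any species, with real momenta $p_3,\dots,p_n$ and $q\cdot\sum_a p_a=0$. Require that every $q\cdot p_a\ne0$, and that no nontrivial integer combination of the $p_a$ vanishes. Such backgrounds are dense among the real ones with $q\cdot P=0$.

The average of $\mathcal H(x)$ over $x$ keeps the terms with $P=0$. In such a term each wave occurs as often as its conjugate, so (4.2) applies. Hence the graviton–graviton block of $\mathcal H$ has zero average.

By (C2), each diagonal entry of this block is a nonnegative trigonometric polynomial. Having zero average, it vanishes identically. A positive semidefinite matrix with a zero diagonal entry has a zero row. So every entry of $\mathcal H$ connecting a graviton to any other state vanishes.

The coefficient of $c_3\cdots c_n$ in such an entry is $H(q;e_1,e_2;b)\,e^{-iP\cdot x}$. The $\omega^2$ coefficient of $V$ is therefore zero on a dense set of real backgrounds. By (3.2),
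$$J_{1j}\le1\quad\text{for every graviton leg 1 and every other leg } j.\tag{4.5}$$

If any leg is a scalar, fact (a) now gives $V=0$. It remains to treat vertices in which all $s_j\ge1$.

### 4.4 Five or More Dimensions

Fix generic values of all the data except $\epsilon_1$. Then $V$ is a quadratic function on the null cone of
$$T_1=p_1^\perp/p_1 ,$$
a space of dimension $D-2$. Each other leg defines a null vector of $T_1$,
$$\hat\epsilon_j=\epsilon_j-(\epsilon_j\cdot p_1)\,y_j,\qquad y_j=\frac{p_j}{p_1\cdot p_j},\tag{4.6}$$
and $(1j)=\epsilon_1\cdot\hat\epsilon_j$.

Restrict $\epsilon_1$ to the null directions of a generic three dimensional subspace of $T_1$. These form a conic, on which $V$ is a binary quartic.

For $D\ge6$, the equation $(1j)=0$ has two solutions on the conic, and both are zeros of $V$ by (a). For $D=5$ it has the single solution $\epsilon_1\propto\hat\epsilon_j$, which is a double zero by (c).

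Different legs give different points. The quartic thus has at least $2(n-1)\ge6$ zeros, and so $V=0$.

### 4.5 Four Dimensions

We prove a slightly stronger statement, which Section 5 also uses: *if leg 1 is a graviton, all $s_j\ge1$, and $J_{1j}\le s_j$ for every $j\neq1$, then $V=0$.*

If legs 1 and $j$ have helicities of opposite sign, then $\epsilon_j\propto\epsilon_1$ in the gauge of Section 2.2, and $V=0$ by (c). So all helicities have the same sign, which we take to be positive.

Write $p_i=\lambda_i\tilde\lambda_i$. The contact term $V$ is a polynomial in these spinors. Let $g\in SL(2)$ act on the pair $(\tilde\lambda_1,\tilde\lambda_j)$, and let $g^{-T}$ act on $(\lambda_1,\lambda_j)$. This preserves $P=p_1+p_j$. For $P^2\ne0$ it is the action on these two legs of the Lorentz transformations that fix $P$.

Hence $V$ generates a representation whose spins are at most $J_{1j}$. Each weight vector in it has helicities $h_1',h_j'$ obeying
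$$h_1'+h_j'=2+s_j,\qquad |h_1'-h_j'|\le J_{1j}\le s_j .\tag{4.7}$$
It follows that $h_1'\ge1$ and $h_j'\ge1$.

Since $h_j'\ge1$, every member of the representation vanishes quadratically at $\tilde\lambda_j=0$. Any point with $[1j]=0$ can be moved to $\tilde\lambda_j=0$ by some $g$. So $V$ has a double zero at $[1j]=0$, for each $j$.

Now shift
$$\tilde\lambda_1\to\tilde\lambda_1+z\tilde\lambda_2,\qquad \lambda_2\to\lambda_2-z\lambda_1 .\tag{4.8}$$
The coefficient of $z^m$ has $h_1'=2-m/2$, so $V$ has degree at most 2 in $z$. It also has a double zero wherever $[1j]=0$, for $j=3,\dots,n$. Generically these are $n-2\ge2$ distinct values of $z$. Therefore $V=0$.

This completes the proof of Theorem 1.

## 5 Spin 2 Self Interactions

We now drop (C2) and find all the graviton self interactions that (C1) allows. Define
$$\Omega=\epsilon_1\wedge\cdots\wedge\epsilon_n\wedge p_1\wedge\cdots\wedge p_{n-1},\tag{5.1}$$
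and let $\Omega^2$ be the Gram determinant of these $2n-1$ vectors. By momentum conservation, $\Omega^2$ is symmetric in all legs. It is the $n$-point vertex of the Lovelock term with $n-1$ curvatures [17], and it vanishes for $D<2n-1$.

**Theorem 2.** *Let $V$ be a contact amplitude of $n\ge4$ gravitons, of any species. Then $J_{ij}\le2$ for all pairs if and only if $V$ is a constant multiple of $\Omega^2$.*

One direction is immediate. Eliminating $p_j$, we see that $\Omega$ depends on legs $i,j$ linearly through the form $\epsilon_i\wedge\epsilon_j\wedge p_i$. A form has boost weight at most 1, so $\Omega^2$ has $J_{ij}\le2$.

For the converse, Section 4.5 settles $D=4$. Let $D\ge5$, and fix generic momenta.

### 5.1 Polarization Directions

Write $V=Q(\epsilon_1,\epsilon_1)$, where $Q$ is a symmetric form on $T_1$, defined up to a multiple of the metric. By (c), $V$ has a double zero at each $\epsilon_1=\hat\epsilon_j$. This says that $Q\hat\epsilon_j=\mu_j\hat\epsilon_j$ for some number $\mu_j$.

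Generically $\hat\epsilon_j\cdot\hat\epsilon_k\ne0$, so the symmetry of $Q$ makes all the $\mu_j$ equal. Subtracting a multiple of the metric, we arrange that
$$Q\,\hat\epsilon_j=0,\qquad j=2,\dots,n .\tag{5.2}$$
Any one of these equations fixes the subtraction. So $Q$ is regular and quadratic in each of $\epsilon_2,\dots,\epsilon_n$, and it inherits the invariance (b) for pairs of these legs.

For $D=5$, three generic $\hat\epsilon_j$ span $T_1$, and $V=0$. We may therefore take $D\ge6$.

### 5.2 Momentum Directions

For distinct $j,k\ge2$, let $r=y_j-y_k\in T_1$. We show that $Qr=0$.

First suppose that $(jk)=0$, and use the gauge in which $\epsilon_j,\epsilon_k$ are orthogonal to $p_j,p_k$. The shift $\epsilon_k\to\epsilon_k+t\epsilon_j$ leaves $Q$ unchanged, while
$$\hat\epsilon_k\to\hat\epsilon_k+t\left[\hat\epsilon_j+(\epsilon_j\cdot p_1)\,r\right].\tag{5.3}$$
Generically $\epsilon_j\cdot p_1\ne0$, so (5.2) gives $Qr=0$ whenever $(jk)=0$.

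Next pick a leg $l\ne1,j,k$, and suppose that $(jl)=0$. The shift $\epsilon_j\to\epsilon_j+t\epsilon_l$ leaves $Qr$ unchanged. It changes $(jk)$ linearly in $t$, with a generically nonzero slope, so some value of $t$ makes $(jk)=0$. Hence $Qr=0$ also whenever $(jl)=0$.

As a function of $\epsilon_j$, the vector $Qr$ is quadratic and vanishes on two distinct hyperplane sections of the null cone. For $D\ge6$ these sections are reduced and generically have no common component. Thus
$$Qr=(jk)(jl)\,u ,\tag{5.4}$$
with $u\in T_1$ independent of $\epsilon_j$.

By (5.2) and the symmetry of $Q$, we have $\hat\epsilon_j\cdot Qr=0$ for every $\epsilon_j$. The vectors $\hat\epsilon_j$ span $T_1$ as $\epsilon_j$ varies. So $u=0$, and $Qr=0$.

### 5.3 The Lovelock Vertex

Let $E$ be the span of all the momenta and of $\epsilon_2,\dots,\epsilon_n$. The space $E\cap p_1^\perp$ is spanned by $p_1$, the $\hat\epsilon_j$ and the $y_j-y_k$. We have shown that $Q$ annihilates it.

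If $D\le2n-2$, then $E$ is generically the whole space, and $V=0$.

If $D\ge2n-1$, then $E$ is generically nondegenerate, and $Q$ is a form on $E^\perp$. It is invariant under $SO(E^\perp)$, so it is proportional to the metric there. Thus $V$ depends on $\epsilon_1$ only through a factor $(\epsilon_1^\perp)^2$, where $\epsilon_1^\perp$ is the projection onto $E^\perp$. The same is true of $\Omega^2$.

The ratio $V/\Omega^2$ is therefore independent of $\epsilon_1$. Repeating the argument for each leg gives
$$V=f\,\Omega^2,\tag{5.5}$$
with $f$ a rational function of the $p_a\cdot p_b$.

For $D\ge2n-1$, the scalar products obey only the linear relations implied by (2.2), and $V$ is a polynomial in them. Set
$$p_a\cdot p_b=0,\qquad \epsilon_a\cdot p_b=\delta_{b,a+1}-\delta_{b,a+2},$$
with indices mod $n$. Then $\Omega^2$ is a nonzero multiple of $\sum_{a\ne b}\epsilon_a\cdot\epsilon_b$. Being homogeneous, $\Omega^2$ can therefore have no nonconstant factor that depends on the $p_a\cdot p_b$ alone. It follows that $f$ is a polynomial.

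Regge spins add in a product, since leading coefficients multiply. The amplitude $\Omega^2$ has the same Regge spin in every channel, and Section 4.4 shows that this cannot be less than 2. So $f$ has $J_{ij}=0$ for every pair.

This means that $f$ is invariant under $\delta p_i=-\delta p_j=v$, for any $v$ orthogonal to $p_i$ and $p_j$. The numbers $v\cdot p_k$, with $k\ne i,j$, are arbitrary apart from summing to zero. Write $df=\sum_{a<b}f_{ab}\,d(p_a\cdot p_b)$ with $f_{ab}=f_{ba}$. Then, for all distinct $i,j,k,l$,
$$f_{ik}-f_{il}=f_{jk}-f_{jl}.\tag{5.6}$$
The general solution is $f_{ab}=\nu_a+\nu_b$, for which $df=0$ by momentum conservation. Hence $f$ is constant, and Theorem 2 is proved.

## 6 Comparison to Other Theories

### 6.1 General Relativity

In a theory of gravitons alone, every leading vertex has a graviton leg. Theorem 1 then says that there is no multiplicity at which a causal theory first differs from $\mathcal L_0$. **All its tree amplitudes are those of independent copies of general relativity and of free fields.** Infinitely many operators are allowed in this statement. For $D\le6$ and $n\ge4$, Theorem 2 shows that (C1) alone suffices.

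One might hope that the Shapiro delay outweighs the effect of the vertex. We now show that it cannot when
$$\Delta\mathcal L=\sum_a O_a$$
is a finite, nonzero sum of operators that each contain a curvature.

Let the lowest term of $O_a$ in powers of the fields, apart from total derivatives, have $n_a\ge3$ fields and $d_a\ge3$ derivatives. We take the operators to be non-redundant, meaning that these terms are linearly independent on shell. Define
$$w=\max_a\frac{d_a-2}{n_a-2}>0 .\tag{6.1}$$
We take a decoupling limit of the familiar kind [18], setting $x=\ell\hat x$ and $\Phi=\ell^{\,w}\hat\Phi$ for every field. Relative to the kinetic terms, a term with $m$ fields and $d$ derivatives acquires the factor
$$\ell^{\,w(m-2)-(d-2)} .\tag{6.2}$$

As $\ell\to0$, this factor vanishes for every interaction in $\mathcal L_0$. It also vanishes for the covariant completions of the $O_a$, which add fields without adding derivatives. The metric becomes flat. Only the lowest terms of the operators attaining the maximum in (6.1) survive.

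The limit is a theory of the type studied in [3]. Its leading vertex is nonzero and has a graviton leg, so by Theorem 1 it violates (C1) or (C2). For a fixed rescaled background and probe, the total phase shift of the full theory approaches that of the limit, order by order in $\eta$. So the violation persists at short wavelengths with the Shapiro delay included.

If some $d_a>n_a$, then $w>1$. In that case (6.2) also removes every matter interaction with at most one derivative per field. The conclusion then holds even after adding an arbitrary analytic interaction of $\partial\phi$ and $F_{\mu\nu}$.

### 6.2 Spin 1

For a pair of vectors, the argument of Section 4.2 gives $\omega^2$ in place of $\omega^4$. The average delay can then be positive, as it is for $F^4$ interactions of suitable sign [11].

Fact (a) also fails, since a vector polarization supplies only one power of $z$ in (2.3). This allows vertices such as $\phi F^2$, in which no channel exchanges spin 2. Both ways of satisfying (C1) and (C2) are open to spin 1 and closed to spin 2.

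## 7 Conclusions

We have shown that no leading higher derivative vertex with a spin 2 leg is causal, at any multiplicity or derivative order, in any dimension $D\ge4$. Both conditions are needed. The growth condition alone leaves exactly the Lovelock vertices among self interactions with four or more legs. Subluminality at real frequency alone allows positive quartic curvature terms [19].

The result has three limits. First, (C1) and (C2) are assumed, as their three- and four-point versions are in [4, 6]. Second, we have not treated fermions or massive particles. Third, if the leading vertex is a self interaction of the matter, Theorem 1 does not constrain graviton vertices with more legs. Section 6.1 covers that situation only when the matter has at most one derivative per field. None of these qualifications affects Theorem 2, and only the first affects the uniqueness of general relativity among theories of massless spin 2 alone.

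## Appendix: The High Frequency Limit

We justify the statements accompanying (3.2), writing $J=J_{12}$. Let $P^2\ne0$, and choose a null $\bar q'$ orthogonal to $P$ with $q\cdot\bar q'=1$. Let $\Lambda_z$ be the corresponding boost, and let $X$ denote the data of legs 1 and 2. By definition,
$$V(\Lambda_zX)=\sum_{m\le J}z^mV_m(X).$$

Along the family $X(\omega)$ of (3.1), we have $q\cdot p_{1,2}=0$ and $q\cdot\epsilon_{1,2}=O(1/\omega)$. Hence $\Lambda_{1/\omega}X(\omega)=X_\infty+O(1/\omega)$ for some finite $X_\infty$. This gives (3.2), with $H=V_J(X_\infty)$.

The null rotations $N_a$ that fix $P$ and $\bar q'$ obey $\Lambda_zN_a=N_{a/z}\Lambda_z$. Taking $z\to\infty$ gives $V_J(N_aX)=V_J(X)$. These rotations shift the components of $p_1$ orthogonal to $q,\bar q',P$ arbitrarily. Together with a boost and a gauge transformation, they take any generic $X$ to the form $X_\infty$. So $H$ is independent of $k$, and it does not vanish identically.

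A complex Lorentz transformation makes $q$ real. In light cone variables the background momenta are unconstrained, apart from the linear condition $q\cdot P=0$. Real backgrounds are therefore Zariski dense, and $H$ cannot vanish on all of them.

Finally, along (3.1), $V$ is a polynomial in $\omega$, $k$ and $b$, divided by $(\bar q\cdot p_1)^{s_1}(\bar q\cdot p_2)^{s_2}$. The bound on its degree and its leading coefficient extend by continuity to $P=0$. There $k=0$, and $V$ is the forward amplitude of (4.2).
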